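\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hs}{\overline{\mathbb R^{n+1}_+}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Prescribed $L_p$ curvature with obtuse contact angle]{Prescribed $L_p$ curvature problem for capillary convex bodies with obtuse contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prescribed $L_p$ quotient curvature problem, which includes the $L_p$ Christoffel--Minkowski problem, for capillary convex bodies in the half-space with an obtuse contact angle. For every such angle, every curvature quotient and every supercritical exponent, we prove existence and uniqueness under the global form of the convexity condition used by Mei--Wang--Weng for acute angles. We also solve the eigenvalue problem at the critical exponent. The solution is smooth and strictly convex over the whole open spherical cap, and it has the prescribed contact angle at every regular point of the contact line. Singular points cannot be excluded: for all these parameters there are smooth even data for which the contact line has a corner. In the subcritical range we obtain weak solutions without any symmetry assumption, and we prove their regularity in the upper half of that range.
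\end{abstract}

\maketitle

\section{Introduction}

Problems of Minkowski type ask for a convex hypersurface whose curvature is a given function of its normal. Their capillary versions concern hypersurfaces which meet a hyperplane at a constant angle $\theta$. The normals then fill a spherical cap, and this cap is convex only if $\theta\le\pi/2$. The known second derivative estimates and convexity arguments depend on that convexity. In this paper we develop the theory for $\theta>\pi/2$.

Let $n\ge2$ and $e=-E_{n+1}$. A smooth compact hypersurface $\Sigma\subset\Hs$ with boundary in $\partial\R^{n+1}_+$ is \emph{capillary} if its outer normal satisfies $\langle\nu,e\rangle=-\cos\theta$ on $\partial\Sigma$. If $\Sigma$ is strictly convex, its Gauss image is
\[
S=\{z\in\Sn:\ z_{n+1}\ge\cos\theta\},
\]
a translate of the cap $\mathcal C_\theta$ of \cite{MWW}. We write $S^\circ$ for the interior of $S$, $\sigma$ for the round metric, and $\mu$ for the outer conormal of $\partial S$. The problem is the following.

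\medskip
\emph{Let $0\le l<k\le n$, $p>1$, and let $f$ be positive and smooth on $S$. Is there a convex capillary hypersurface whose principal curvatures $\kappa$ satisfy}
\begin{equation}\label{geo}
f(\nu)\,\langle x,\nu\rangle^{p-1}\,\frac{\sigma_{n-l}(\kappa)}{\sigma_{n-k}(\kappa)}=1\,?
\end{equation}

In terms of the support function $h$ and $W[h]=\nabla^2h+h\sigma$, a \emph{classical solution} is a positive function $h\in C^2(S)$ with
\begin{align}
\frac{\sigma_k(W[h])}{\sigma_l(W[h])}&=fh^{p-1}&&\text{in }S^\circ,\label{eq}\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial S.\label{robin}
\end{align}
It is \emph{admissible} if $W[h]$ lies in the G{\aa}rding cone $\Gamma_k$, and \emph{strictly convex} if $W[h]>0$. The case $l=0$ is the $L_p$ Christoffel--Minkowski problem, and the case $k=n$ is the prescribed $L_p$ Weingarten curvature problem.

For closed hypersurfaces these equations were studied by Guan--Guan \cite{GG}, Guan--Ma \cite{GM}, Hu--Ma--Shen \cite{HMS}, Guan--Xia \cite{GX}, Hu--Ivaki \cite{HI1} and Mei--Wang--Weng \cite{MWWq}, among others. Ding--Li--Liu \cite{DLL} recently constructed weak solutions for non-even data in the subcritical range. For acute contact angles, the Monge--Amp\`ere case was treated in \cite{MWW1,MWW2}, and the Christoffel--Minkowski and Weingarten cases in \cite{HIS,MWW3,HI2,HI3}. See \cite{LL,NE} for later work on dual and on non-even problems.

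The general quotient was treated by Mei--Wang--Weng \cite[Theorems 1.1 and 1.2]{MWW}, again for $\theta<\pi/2$. They obtained a unique admissible classical solution for $p>k-l+1$, and they solved the eigenvalue problem for $p=k-l+1$. These solutions are strictly convex if $k=n$, or if $g=f^{-1/(p+k-l-1)}$ satisfies
\begin{equation}\label{local}
W[g]\ge0\ \text{ in }S,\qquad \nabla_\mu g\le\cot\theta\,g\ \text{ on }\partial S.
\end{equation}
Under the same condition they solved the subcritical problem for even data, that is, for data invariant under $(z',z_{n+1})\mapsto(-z',z_{n+1})$. They posed the obtuse case as an open problem \cite[Remark 1.1]{MWW}.

We use \eqref{local} in the following global form:
\begin{equation}\label{C}
g\text{ is the restriction to $S$ of the support function of a compact convex subset of }\Hs.
\end{equation}
Condition \eqref{C} always implies \eqref{local}, and for acute angles the two are equivalent. Indeed, in that case \eqref{local} says that the $1$-homogeneous extension $G$ of $g$ is convex on the convex cone over $S$ and that $\partial_{n+1}G\ge0$ on the boundary of this cone, hence everywhere in it.

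For obtuse angles the classical problem turns out to be unsolvable in general, and one has to allow singular points on the contact line. For a convex body $K$ (compact, with interior points) such that $0\in K\subset\Hs$, let $h$ be its support function and put
\[
\Omega=K\cap\partial\R^{n+1}_+,\qquad U=\{z\in S^\circ:\ h(z)>0\}.
\]
Let $\Sigma$ be the set of points of $\partial K$ which have an outer normal in $U$.

\begin{defn}\label{def}
The body $K$ is a \emph{solution} if the following hold.
\begin{itemize}
\item[(S1)] On $U$ the function $h$ is smooth, $W[h]>0$, and \eqref{eq} holds.
\item[(S2)] For $\mathcal H^n$-a.e.\ $x\in\partial K\setminus\Omega$, the normal $\nu(x)$ belongs to $S$ and the left-hand side of \eqref{geo} is at least $1$.
\end{itemize}
It is a \emph{weak solution} if (S2) holds and \eqref{eq} holds on $U$ in the viscosity sense.
\end{defn}

Here the curvatures are those of Alexandrov, and the quotient in \eqref{geo} is extended continuously to $\kappa\ge0$. By (S1), $\Sigma$ is a smooth strictly convex hypersurface satisfying \eqref{geo}. Condition (S2) replaces \eqref{robin}. When $l=0$, it says exactly that $\partial K=\Sigma\cup\Omega$ up to a set of zero area (Proposition \ref{geom}). Every strictly convex classical solution bounds a convex body \cite[Proposition 2.6]{MWWX}, and this body is a solution.

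Our main result is the following.

\begin{thm}\label{main}
Let $0\le l<k\le n$ and $\theta\in(\pi/2,\pi)$. Let $f$ be positive and smooth on $S$, and assume \eqref{C} if $k\le n-1$.
\begin{enumerate}
\item If $p>k-l+1$, there is a unique solution $K$.
\item If $p=k-l+1$, there is a unique $\tau>0$ such that the problem with data $\tau f$ has a solution $K$. This solution is unique up to dilation.
\end{enumerate}
In both cases $U=S^\circ$, the origin is an interior point of $\Omega$, and $K$ meets $\partial\R^{n+1}_+$ at the angle $\theta$ at every regular point of $\partial\Omega$.
\end{thm}

Below the critical exponent we need no evenness. As in the closed case \cite{GX,DLL}, the support function is then allowed to have zeros.

\begin{thm}\label{sub}
Let $k,l,\theta,f$ be as in Theorem \ref{main}, and let $1<p<k-l+1$. Then there is a weak solution. If $p\ge1+\frac{k-l}2$, there is a solution with $h\in C^{1,1}_{\rm loc}(S^\circ)$.
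\end{thm}

The next theorem shows that Theorem \ref{main} cannot be improved to classical solvability, for any choice of the parameters.

\begin{thm}\label{corner}
Let $0\le l<k\le n$, $\theta\in(\pi/2,\pi)$ and $p\ge k-l+1$. There is a positive, smooth, even function $f$ satisfying \eqref{C} with the following properties.
\begin{enumerate}
\item The contact line $\partial\Omega$ of the solution in Theorem \ref{main} has a corner. Hence there is no strictly convex classical solution with data $\tau f$, for any $\tau>0$.
\item If $k\ge2$ and $p>k-l+1$, there is no admissible classical solution.
\end{enumerate}
\end{thm}

For the $L_p$ Christoffel--Minkowski problem we obtain the following consequence.

\begin{cor}\label{CM}
Let $l=0$ and $p\ge k+1$ in Theorem \ref{main}, and put $\tau=1$ if $p>k+1$. Then $\partial K=\overline\Sigma\cup\Omega$, and the $k$-th $L_p$ area measure $h^{1-p}\sigma_k(W[h])\,d\sigma$ of $K$ equals $\tau f\,d\sigma$ on $S^\circ$. If $f$ is rotationally symmetric, then $h$ is a strictly convex classical solution, smooth up to $\partial S$.
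\end{cor}

\begin{rem}
We do not treat $p=1$ or $\theta=\pi/2$. We also do not prove smoothness of the weak solutions for $p<1+\frac{k-l}{2}$, or regularity up to the contact line for general data.
\end{rem}

We now outline the proofs. By Theorem \ref{corner}, a continuity method for the Robin problem cannot succeed. We approximate $K$ by \emph{closed} strictly convex hypersurfaces instead. Their data degenerate outside $S$ and blow up near $e$, and this creates the flat face. The estimates rest on the function
\[
\psi=z_{n+1}-\cos\theta,\qquad W[\psi]=-\cos\theta\,\sigma .
\]
It vanishes on $\partial S$, and it is strictly convex precisely when $\theta$ is obtuse. With $\psi$ as a cut-off we get first and second derivative estimates which use no boundary condition. The first is a localized form of the weighted gradient estimates in \cite{GX,HI1,HI3,DLL}, and the second is of Pogorelov type \cite{Pog}.

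When $k<n$, the convexity of the approximating hypersurfaces is enforced by a penalty term, and we must show that the penalty disappears in the limit. For this we apply the convex envelope argument of Alvarez--Lasry--Lions \cite{ALL} to the inner parallel bodies of $K$. Their normal cones may cross the complement of $S$ or contain $e$, and this is where the global condition \eqref{C} enters. Strict convexity then follows from the constant rank theorem. Positivity and uniqueness come from a Hopf-type lemma whose barriers are support functions of balls.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} collects algebraic facts and discusses condition (S2). Section \ref{s3} contains the a priori estimates, and Section \ref{s4} the convexity arguments. The main theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

From now on $\theta\in(\pi/2,\pi)$, and we put
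\[
c=-\cos\theta\in(0,1),\qquad a=\frac{p-1}{k-l}>0 .
\]

\subsection{Elementary symmetric functions}
For a symmetric matrix $M\in\Gamma_k$ of size $N\in\{n,n+1\}$, let
\[
F(M)=\big(\sigma_k(M)/\sigma_l(M)\big)^{\frac1{k-l}} .
\]
Then \eqref{eq} reads
\begin{equation}\label{Feq}
F(W[h])=g^{-1-a}h^a .
\end{equation}
The function $F$ is elliptic, concave and $1$-homogeneous, hence superadditive. It extends continuously by zero to $\partial\Gamma_k$, and it satisfies $F(M)\le C\tr M$ and $F(M\oplus0)=F(M)$. On positive definite matrices,
\begin{equation}\label{inv}
M\longmapsto \frac1{F(M^{-1})}=\Big(\frac{\sigma_{N-l}(M)}{\sigma_{N-k}(M)}\Big)^{\frac1{k-l}}\quad\text{is increasing and superadditive.}
\end{equation}

For positive definite $n\times n$ matrices and $j\ge1$, define
\[
F_j(M)=\Big(\frac1{F(M)}+\frac1j\tr M^{-1}\Big)^{-1}.
\]
This function is also symmetric, elliptic, concave and $1$-homogeneous. We have $F_j\le\min\{F,j\lambda_{\min}\}$, and $F_j\to F$ locally uniformly on the positive cone.

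Let $\cF$ be $F$ or $F_j$, and let $W>0$ be diagonal with largest entry $W_{11}$. Concavity and homogeneity give
\begin{equation}\label{alg1}
\sum_i\cF^{ii}W_{ii}=\cF,\qquad \cT:=\sum_i\cF^{ii}\ge\cF(I)\ge c_0,\qquad \cF^{11}\le\cF^{ii},
\end{equation}
where $c_0=c_0(n,k,l)>0$. Since $W_{11}-W_{ii}\le W_{11}$, the usual formula for the second derivative of a symmetric function of the eigenvalues gives, for every symmetric $V$,
\begin{equation}\label{alg2}
-\cF^{pq,rs}V_{pq}V_{rs}\ge\frac2{W_{11}}\sum_i(\cF^{ii}-\cF^{11})V_{1i}^2 .
\end{equation}

\subsection{Geometric properties of solutions}
We write $H$ for the $1$-homogeneous extension of a support function $h$. We shall use a standard consequence of Carath\'eodory's theorem. Suppose that $\{x:\langle x,z\rangle\le\beta(z)\text{ for all }z\in A\}$ has interior points, where $A\subset\Sn$ is compact and $\beta$ is continuous. Then every outer normal at a boundary point $x$ is a finite positive combination of vectors $z\in A$ which are \emph{active}, meaning that $\langle x,z\rangle=\beta(z)$.

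A \emph{convex test} at $z_0\in\Sn$ is a $C^2$ function $\varphi$ which touches $h$ from below at $z_0$ and has $W[\varphi](z_0)>0$. The side of $\partial K$ facing $z_0$ is the graph of $-v^*$, where $v^*$ is the Legendre transform of $v(\xi)=H(z_0+\xi)$, $\xi\perp z_0$. The Legendre transform reverses order and inverts positive Hessians. So convex tests at $z_0$ correspond to $C^2$ hypersurfaces which touch $\partial K$ from inside, with normal $z_0$ and curvature matrix $W[\varphi](z_0)^{-1}$. By Alexandrov's theorem, such hypersurfaces exist at almost every boundary point. In particular, every convex body has a convex test at some point of the open upper hemisphere.

\begin{lem}\label{test}
For a convex body with $0\in K\subset\Hs$, condition {\rm(S2)} is equivalent to the following.
\begin{itemize}
\item[(T)] If $\varphi$ is a convex test at $z_0\ne e$, then $z_0\in S$ and $F(W[\varphi])\le g^{-1-a}h^a$ at $z_0$.
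\end{itemize}
\end{lem}

\begin{proof}
A point of inner contact lies outside $\Omega$ exactly when its normal is not $e$.

Assume (T). At a point where $\partial K\setminus\Omega$ is twice differentiable, it is touched from inside by a paraboloid with curvatures $\kappa_i+\eps$. Apply (T) and let $\eps\to0$ to get (S2).

Assume (S2), and consider a hypersurface touching from inside. Jensen's lemma \cite[Lemma A.3]{CIL} gives points of twice differentiability at which (S2) holds, whose positions and normals converge to those of the contact point, and at which the curvature matrix is at most $W[\varphi](z_0)^{-1}+o(1)$. Now (T) follows from the monotonicity in \eqref{inv}, since $S$ is closed.
\end{proof}

For $\omega\in\mathbb S^{n-1}$ put $z(\omega)=(\sin\theta\,\omega,\cos\theta)\in\partial S$.

\begin{prop}\label{geom}
Let $K$ be a solution.
\begin{enumerate}
\item $K=\{x\in\Hs:\ \langle x,z\rangle\le h(z)\text{ for all }z\in S\}$.
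\item Suppose that $\Omega$ has a unique outer unit normal $\omega$ at $x\in\partial\Omega$, and that $\langle x,\omega\rangle>0$. Then the normal cone of $K$ at $x$ is generated by $e$ and $z(\omega)$. That is, the contact angle at $x$ is $\theta$.
\item If $l=0$, then $\mathcal H^n(\partial K\setminus(\Sigma\cup\Omega))=0$. Conversely, this property and {\rm(S1)} imply {\rm(S2)}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K'\supset K$ be the right-hand side. If $K'\ne K$, then $\partial K\cap\operatorname{int}K'$ is a non-empty open part of $\partial K\setminus\Omega$ with no normal in $S$. This contradicts (S2).

(2) Every unit normal of $K$ at $x$ other than $e$ has the form $(\sin t\,\omega,\cos t)$ with $0<t<\pi$, and $h>0$ there. By (1), the normal cone is generated by $e$ and the active vectors of $S$. At least one vector $z\in S$ is active, because $x\in\partial\Omega$. If $z\in S^\circ$, then $DH=x$ along an arc in $U$ which starts at $z$ and points towards $e$. This contradicts $W[h]>0$. Hence $z=z(\omega)$.

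(3) By (S2), almost every point of $\partial K\setminus(\Sigma\cup\Omega)$ has $\langle x,\nu\rangle>0$, and so has its normal in the null set $\partial S$. By the area formula, the Gauss curvature vanishes at almost every such point. For $l=0$, however, (S2) requires $\sigma_n(\kappa)>0$ almost everywhere. The converse is clear.
\end{proof}

\section{A priori estimates}\label{s3}

No boundary condition is assumed in the following theorem.

\begin{thm}\label{est}
Let $b\in(0,1)$, $\psi=z_{n+1}+b$ and $\eps\in[0,1]$, and let $\cF$ be $F$ or $F_j$. Let $h$ and $q$ be smooth on the cap $\{\psi\ge0\}$, with
\[
h>0,\quad h^2+|\nabla h|^2\le1,\quad W[h]>0,\quad 0<q\le\Lambda,\quad|\nabla\log q|\le\Lambda,
\]
and
\[
\cF(W[h])=q\,\phi(h),\qquad \phi(h)=\frac{h^{a+1}}{h+\eps}.
\]
\begin{enumerate}
\item With $\gamma=\min\{2a,1\}$, we have $\psi^\gamma(h^2+|\nabla h|^2)\le Ch^\gamma$.
\item If $a\ge\frac12$ and $|\nabla^2\log q|\le\Lambda$, then $\psi\,W[h]\le C\sigma$.
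\end{enumerate}
The constant $C$ depends only on $n,k,l,a,b,\Lambda$.
\end{thm}

We write $W=W[h]$ and $\cL=\cF^{ij}\nabla_{ij}$, and we compute in frames which diagonalize $W$. Put $\alpha_i=h_i/h$ and $\beta_i=\psi_i/\psi$. Since $W[\psi]=b\sigma$,
\begin{equation}\label{logs}
\cL\log h=\frac\cF h-\cT-\cF^{ii}\alpha_i^2,\qquad
\cL\log\psi=\frac{b\,\cT}\psi-\cT-\cF^{ii}\beta_i^2 .
\end{equation}
We also have $\phi\le h^a$, $a\phi\le h\phi'\le(a+1)\phi$ and $|h^2\phi''|\le C\phi$.

\subsection{$C^1$ estimate}
\begin{proof}[Proof of Theorem \ref{est}(1)]
Let $\rho=h^2+|\nabla h|^2$. By the Codazzi equations,
\[
\rho_i=2W_{ii}h_i,\qquad \cL\rho=2\cF^{ii}W_{ii}^2-2h\cF+2\langle\nabla\cF,\nabla h\rangle .
\]
The function $P=\log\rho+\gamma\log\psi-\gamma\log h$ attains its maximum in $\{\psi>0\}$. At a maximum point $\rho_i/\rho=\gamma(\alpha_i-\beta_i)$. Since $\gamma\le1$, it follows that
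\[
\gamma(\alpha_i^2-\beta_i^2)-\frac{\rho_i^2}{\rho^2}\ \ge\ 2\gamma\beta_i(\alpha_i-\beta_i)=\frac{4\beta_iW_{ii}h_i}{\rho}\ \ge\ -\frac{4W_{ii}}{\psi\sqrt\rho}.
\]
With \eqref{logs} and \eqref{alg1} we get
\[
0\ge\cL P\ge\frac{\gamma bc_0}\psi-\frac{4\cF}{\psi\sqrt\rho}+\frac{2\langle\nabla\cF,\nabla h\rangle-2h\cF}\rho-\frac{\gamma\cF}h .
\]
The equation gives $\langle\nabla\cF,\nabla h\rangle\ge a\cF(\rho-h^2)/h-\Lambda\cF\sqrt\rho$. As $2a\ge\gamma$, the last two terms above add up to at least $-C\cF/\sqrt\rho$. Hence
\[
\sqrt\rho\le C\cF\le Ch^a\le Ch^{\gamma/2}
\]
at the maximum point, and $P\le C$.
\end{proof}

\begin{cor}\label{noncollapse}
Let $K_j\ni0$ be convex bodies whose support functions satisfy $\max_{\Sn}h_j=1$ and the hypotheses of Theorem \ref{est}(1), with $a,b,\Lambda$ fixed. Then every Hausdorff limit $K$ of the $K_j$ has interior points.
\end{cor}

\begin{proof}
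Otherwise $K\subset z_0^\perp$ for some unit vector $z_0$. After a change of sign we may assume that $\psi(z_0)>0$. By Theorem \ref{est}(1), $h^{1-\gamma/2}$ is Lipschitz near $z_0$. Since $h(z_0)=0$, this gives $h(z)=o(|z-z_0|)$. But $h\ge\langle x,\cdot\rangle$ for some unit vector $x\perp z_0$, a contradiction.
\end{proof}

\subsection{$C^2$ estimate}
\begin{proof}[Proof of Theorem \ref{est}(2)]
Maximize $\log W(\xi,\xi)+\log\psi$ over unit tangent vectors $\xi$. The maximum is attained at a point of $\{\psi>0\}$, and we may take $\xi=e_1$. Extend $e_1$ by parallel transport along geodesics from this point. Then $W_{11,i}=-W_{11}\beta_i$. The commutation formula $W_{11,ii}=W_{ii,11}+W_{11}-W_{ii}$ gives
\begin{equation}\label{simons}
\cL W_{11}=\nabla_{11}\cF-\cF^{pq,rs}W_{pq,1}W_{rs,1}+W_{11}\cT-\cF .
\end{equation}
We use \eqref{alg2} with $V_{1i}=W_{1i,1}=W_{11,i}$, together with \eqref{logs}. This yields
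\begin{align*}
0&\ge\frac{\nabla_{11}\cF-\cF}{W_{11}}+2\sum_i(\cF^{ii}-\cF^{11})\beta_i^2-2\sum_i\cF^{ii}\beta_i^2+\frac{b\,\cT}\psi\\
&\ge\frac{\nabla_{11}\cF-\cF}{W_{11}}-\frac{2\cF}{\psi^2W_{11}}+\frac{bc_0}\psi ,
\end{align*}
where we used $\cF^{11}W_{11}\le\cF$. Differentiating the equation twice, and applying part (1) with $\gamma=1$, we find
\[
\nabla_{11}\cF-\cF\ge\frac\cF h\Big(aW_{11}-C\,\frac{h^2+|\nabla h|^2}h\Big)\ge\frac\cF h\Big(aW_{11}-\frac C\psi\Big).
\]
So at the maximum point either $\psi W_{11}\le C/a$, or $\psi W_{11}\le2\cF/(bc_0)\le C$.
\end{proof}

\subsection{Positivity}
We start with a Hopf-type lemma which needs no uniform ellipticity.

\begin{lem}\label{hopf}
Let $s=\langle y,z\rangle+\eta$ with $0<\eta<|y|$, and let $w$ be continuous and positive on $\{s>0\}\subset\Sn$. Suppose that there is a constant $C$ with the following property: if $m>0$, $0<\delta<\eta/2$, and $m(s-\delta)$ touches $w$ from below at $z\in\{s>\delta\}$, then $m\le Cw(z)$. Then $w\ge\eps s$ on $\{s>0\}$ for some $\eps>0$.
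\end{lem}

\begin{proof}
The function $w/(s-\delta)$ attains a positive minimum $m_\delta$ in $\{s>\delta\}$. By hypothesis, $s-\delta\ge1/C$ at a minimum point. Hence $m_\delta\ge\min_{\{s\ge1/C\}}w/s$. Let $\delta\to0$.
\end{proof}

\begin{prop}\label{pos}
Let $\cO\subset\R^{n+1}_+$ be an open convex cone, and let
\[
V=\{z\in\Sn:\ \langle y,z\rangle>0\text{ for some }y\in\cO\}.
\]
Let $K\ni0$ be a convex body whose interior meets $\cO$. Suppose that every convex test at a point $z\in V$ satisfies $F(W[\varphi])\le C(z)h$ at $z$, where $C(\cdot)$ is locally bounded on $V$. Then $h>0$ on $V$.
\end{prop}

\begin{proof}
Let $T$ be the interior of $\bigcup_{t>0}tK$. It suffices to show that $\cO\subset T$. Otherwise $\partial T$ meets $\cO$. Then there is an open ball $B\subset T$ whose closure lies in $\cO$ and touches $\partial T$. Let $s=\langle y,z\rangle+\eta$ be the support function of $B$. Then $\{s\ge0\}$ is a compact subset of $V$, and $h>0$ on $\{s>0\}$. The normal $z_0$ of $T$ at the touching point satisfies $h(z_0)=s(z_0)=0$.

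Since $W[m(s-\delta)]=m(\eta-\delta)\sigma$, Lemma \ref{hopf} applies to $w=h$. As $h\ge0$, we get $h\ge\eps s$ on all of $\Sn$. So $\eps s$ is a convex test at $z_0$, and $\eps\eta F(I)\le Ch(z_0)=0$. This is a contradiction.
\end{proof}

\section{Convexity}\label{s4}

Condition (T) involves only convex tests. The next theorem extends it to all admissible tests. It shows that the convexity constraint is not active over $S^\circ$.

\begin{thm}\label{envelope}
Let $0\in K\subset\Hs$ be a convex body satisfying {\rm(T)}, and assume \eqref{C} if $k\le n-1$. If $\varphi\in C^2$ touches $h$ from below at $z_0\in S^\circ$ and $W[\varphi](z_0)\in\Gamma_k$, then
\[
F(W[\varphi])\le g^{-1-a}h^a\quad\text{at }z_0 .
\]
\end{thm}

\begin{proof}
For $k=n$ this is (T). Let $k\le n-1$, and let $G$ be the support function on $\R^{n+1}$ given by \eqref{C}. It is sublinear and $G(e)\le0$. Note also that $H(e)=0$.

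Fix a ball $B_{2r_*}(x_*)\subset K$. For $0<r<r_*$, let $H_r$ be the support function of the inner parallel body
\[
K_r=\{x:\ \langle x,z\rangle\le h(z)-r\text{ for all }z\in\Sn\}.
\]
Then $H_r\le H-r|\cdot|$, and $H_r\to H$ locally uniformly as $r\to0$. We use the semijets $J^{2,-}$ and $\bar J^{2,-}$ of \cite{CIL}.

\medskip
\noindent\textbf{Step 1.} We claim that if $z\in\R^{n+1}$ is close to $z_0$, $(x,A)\in J^{2,-}H_r(z)$ and $A\ge0$, then
\begin{equation}\label{claim}
F(A)\le G(z)^{-1-a}\big(H_r(z)+Cr\big)^a,
\end{equation}
where $C$ depends only on $K$. We may assume that $F(A)>0$.

The vector $z$ is an outer normal of $K_r$ at $x$. Hence it is a positive combination of active vectors:
\[
z=\sum_{i=1}^mz_i+te,\qquad \langle x,z_i\rangle=H(z_i)-r|z_i|,\qquad\langle x,te\rangle=-tr .
\]
Here $m\ge1$, $t\ge0$, $z_i\neq0$ and $z_i/|z_i|\ne e$. Summing, we get
\[
H_r(z)=\sum_i H(z_i)-r\Big(\sum_i|z_i|+t\Big)\ge\langle x_*,z\rangle+r_*\Big(\sum_i|z_i|+t\Big).
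\]
So $\sum|z_i|+t\le C$, and therefore
\begin{equation}\label{sums}
\sum_iH(z_i)\le H_r(z)+Cr,\qquad \sum_iG(z_i)\ge G(z)-tG(e)\ge G(z).
\end{equation}
The point $x$ maximizes each $\langle\cdot,z_i\rangle$ and $\langle\cdot,te\rangle$ over $K_r$. Hence $H_r(z+sz_i)$ is affine for small $|s|$. Since $A\ge0$, this forces $Az_i=0$ for every $i$.

For $\xi_i\in z_i^\perp$, sublinearity gives
\[
\sum_i\big(H(z_i+\xi_i)-r|z_i+\xi_i|\big)-tr\ \ge\ H_r\Big(z+\sum_i\xi_i\Big),
\]
with equality when all $\xi_i=0$. Apply the theorem on sums \cite[Theorem 3.2]{CIL}. For each $\eps>0$ it gives symmetric forms $B_i$ on $z_i^\perp$, belonging to the closed subjet of $\xi_i\mapsto H(z_i+\xi_i)$ at $0$, such that
\[
\sum_i\Big(\langle B_i\xi_i,\xi_i\rangle-\frac{r}{|z_i|}|\xi_i|^2\Big)\ge\Big\langle A\sum_i\xi_i,\sum_i\xi_i\Big\rangle-\eps\sum_i|\xi_i|^2 .
\]
Choose $\eps<r/\max|z_i|$. Then $B_i>0$ on $z_i^\perp$, and
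\begin{equation}\label{block}
\sum_i\langle B_i\xi_i,\xi_i\rangle\ge\Big\langle A\sum_i\xi_i,\sum_i\xi_i\Big\rangle .
\end{equation}
Thus $|z_i|B_i$ is a limit of the matrices $W$ of convex tests at points converging to $z_i/|z_i|\ne e$. By (T) and homogeneity, $z_i/|z_i|\in S$ and
\begin{equation}\label{Bi}
0<F(B_i)\le G(z_i)^{-1-a}H(z_i)^a .
\end{equation}

Extend $B_i$ to $\R^{n+1}$ by $B_iz_i=0$. Since $Az_i=0$, \eqref{block} then holds for all $\xi_i\in\R^{n+1}$. Replace $B_i$ by $B_i+\delta I$ and minimize over the $\xi_i$ with a given sum. We obtain
\[
A\le\Big(\sum_i(B_i+\delta I)^{-1}\Big)^{-1}.
\]
Use \eqref{inv} and let $\delta\to0$. With \eqref{Bi} and H\"older's inequality, this gives
\[
\frac1{F(A)}\ge\sum_i\frac1{F(B_i)}\ge\sum_i\frac{G(z_i)^{1+a}}{H(z_i)^a}\ge\frac{\big(\sum G(z_i)\big)^{1+a}}{\big(\sum H(z_i)\big)^a}.
\]
Now \eqref{claim} follows from \eqref{sums}.

\medskip
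\noindent\textbf{Step 2.} Let $\Phi$ be the $1$-homogeneous extension of $\varphi$. Choose $\eps>0$ so small that $A_0=D^2\Phi(z_0)-3\eps I\in\Gamma_k$. The function $H-\Phi+\eps|z-z_0|^2$ has a strict local minimum at $z_0$.

The inf-convolutions
\[
H_{r,\delta}(z)=\min_y\Big(H_r(y)+\frac{|y-z|^2}{2\delta}\Big)
\]
are convex and $C^{1,1}$, and they converge to $H$ locally uniformly as $r,\delta\to0$. By Jensen's lemma, there are points tending to $z_0$ at which $H_{r,\delta}$ is twice differentiable with Hessian $A\ge A_0$. By convexity, $A\ge0$. By \cite[Lemma A.5]{CIL}, $A$ belongs to a subjet of $H_r$ at a point within distance $C\delta$. Since $F(A_0)\le F(A)$, Step 1 gives in the limit
\[
F(A_0)\le g(z_0)^{-1-a}h(z_0)^a .
\]
Let $\eps\to0$ to finish the proof.
\end{proof}

\begin{thm}\label{rank}
Assume \eqref{C} if $k\le n-1$. Then a weak solution with $h\in C^{1,1}_{\rm loc}(S^\circ)$ is a solution.
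\end{thm}

\begin{proof}
On a compact subset of $U$, the matrix $W[h]$ is bounded and nonnegative, and $F(W[h])$ has a positive lower bound, almost everywhere. So $W[h]$ stays in a compact subset of $\Gamma_k$, and the equation is concave and uniformly elliptic. The Evans--Krylov theory \cite[Chapters 6 and 8]{CC} and the Schauder estimates give $h\in C^\infty(U)$. If $k=n$, we are done.

Let $k\le n-1$. Since $K\subset\Hs$, the function $H$ is nondecreasing in the direction $E_{n+1}$. So every point of $U$ is joined to the north pole by a meridian arc in $U$, and $U$ is connected. On the cone over $U$, the smooth convex function $H$ solves the elliptic equation
\[
\Psi(D^2H,H,z)=0,\qquad \Psi(A,u,z)=-\frac1{F(A)}+G(z)^{1+a}u^{-a}.
\]
By \eqref{inv} and the convexity of $G$, the function $\Psi(A^{-1},u,z)$ is locally convex in $(A,u,z)$. Under this condition the constant rank theorem of Bian--Guan \cite[Theorem 1.1]{BG} states that the Hessian of a convex solution has constant rank. (For the present equation this is also the interior case in the proof of \cite[Theorem 4.1]{MWW}.) So $W[h]$ has constant rank on $U$.

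The points of $\partial K$ with a normal in the open upper hemisphere form a set of positive area. This set is the image of that hemisphere under the Lipschitz map $DH$, whose Jacobian is $\det W[h]$. Moreover $W[h]=0$ almost everywhere on $\{h=0\}$. Hence $\det W[h]>0$ at some point of $U$, and therefore on all of $U$.
\end{proof}

\section{Proof of main Theorems}\label{s5}

\subsection{Existence, and proof of Theorem \ref{sub}}

\begin{prop}\label{exist}
Let $k,l,\theta,f$ be as in Theorem \ref{main}, and let $a>0$. For some $\tau>0$, the problem with data $\tau f$ has a weak solution $K$. If $a\ge\frac12$, then $K$ is a solution and $h\in C^{1,1}_{\rm loc}(S^\circ)$.
\end{prop}

\begin{proof}
\textbf{Step 1. The closed problems.} Extend $g^{-1-a}$ from $S$ to a positive smooth function $q$ on $\Sn$. For large $j$ put
\[
q_j=q\,\Big(\zeta_j+\frac{1-\zeta_j}j\Big)+j^2\tilde\zeta_j .
\]
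Here $\zeta_j$ and $\tilde\zeta_j$ are smooth with values in $[0,1]$. The function $\zeta_j$ equals $1$ on $S$ and is supported in the $1/j$-neighbourhood of $S$. The function $\tilde\zeta_j$ equals $1$ on the geodesic ball $B_{1/j}(e)$ and is supported in $B_{2/j}(e)$. We look for $\lambda_j>0$ and a smooth function $h_j>0$ on $\Sn$, with $W[h_j]>0$, such that
\begin{equation}\label{approx}
F_j(W[h_j])=\lambda_j\,q_j\,\frac{h_j^{a+1}}{h_j+1/j},\qquad\max_{\Sn}h_j=1 .
\end{equation}
This regularization of the power follows \cite{DLL}. In this step $j$ is fixed, and constants may depend on it.

Consider first an equation $F_j(W[h])=\Theta(z,h)$ on $\Sn$, where $\Theta>0$ and $\Theta_h\ge0$. Two-sided positive bounds for $h$ imply all further estimates. Indeed, convexity bounds $\nabla h$. At a maximum of the largest eigenvalue of $W$, \eqref{simons} gives $c_0W_{11}\le C$. The inequality $F_j\le j\lambda_{\min}$ bounds $W$ from below. Then the Evans--Krylov and Schauder estimates apply.

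In particular, let $Q\in C^{2,\alpha}(\Sn)$ be positive and consider $F_j(W[h])=Qh^{a+1}$. The maximum principle gives two-sided bounds and uniqueness. The linearization of $\log F_j(W[h])-(a+1)\log h$ in the variable $\log h$ has zeroth order coefficient $-a<0$, so it is invertible. By the continuity method there is a unique strictly convex positive solution $T(Q)\in C^{4,\alpha}(\Sn)$, and it depends continuously on $Q$.

Now consider the compact homotopy on $C^{2,\alpha}(\Sn)$ given by
\[
w\longmapsto\log\frac{T(Q)}{\max T(Q)},\qquad Q=q_j\,(\exp w+1/j)^{-t},\qquad t\in[0,1].
\]
It is constant for $t=0$. If $w$ is a fixed point, then $h=\exp w$ satisfies $\max h=1$ and
\[
F_j(W[h])=\lambda q_jh^{a+1}(h+1/j)^{-t}
\]
for some $\lambda>0$. At a maximum of $h$ we get $\lambda\le C$. At a minimum we get $\lambda(\min h)^a\ge1/C$. So $\lambda$ and $h$ have two-sided positive bounds, and the fixed points are bounded in $C^{2,\alpha}$. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} gives a solution of \eqref{approx}.

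\medskip
\noindent\textbf{Step 2. The limit body.} From now on constants are independent of $j$. We have $F_j\le C\tr W$ and $\int_{\Sn}\tr W[h_j]=n\int_{\Sn}h_j\le C$. Hence
\[
\lambda_j\int_Sh_j^{a+1}\le C .
\]
Also $h_j\ge\langle x_j,\cdot\rangle_+$ for some unit vector $x_j$. Since $S^\circ$ contains a closed hemisphere,
\begin{equation}\label{mass}
\inf_{|x|=1}\int_S\langle x,z\rangle_+^{a+1}\,d\sigma>0 .
\end{equation}
So $\lambda_j\le C$, and Theorem \ref{est} applies on $S$ with $b=c$.

Pass to a subsequence such that $\lambda_j\to\lambda\ge0$ and $h_j\to h$ uniformly. By Corollary \ref{noncollapse}, $h$ is the support function of a convex body $K\ni0$ with interior points. If $a\ge\frac12$, then $h\in C^{1,1}_{\rm loc}(S^\circ)$ by Theorem \ref{est}(2).

Let $\varphi$ be a convex test for $h$ at $z_0\ne e$. We may assume that the contact is strict. Then $\varphi$, changed by constants tending to zero, touches $h_j$ from below at points $z_j\to z_0$. Recall that $F_j\to F$ on the positive cone. So \eqref{approx} gives, at $z_0$,
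\begin{equation}\label{limit}
0<F(W[\varphi])\le\lambda\,h^a\limsup_jq_j(z_j).
\end{equation}
The upper limit is $0$ if $z_0\notin S$, and it is at most $g(z_0)^{-1-a}$ if $z_0\in S$. Convex tests at points other than $e$ exist, so $\lambda>0$.

Next we show that $K\subset\Hs$. Let $B=B_{1/j}(e)$. Since $|\nabla h_j|\le1$, the divergence theorem gives $\int_B\tr W[h_j]\le Cj\,|B|$. On $B$ we have $q_j\ge j^2$. Hence \eqref{approx} gives $\lambda_j\min_Bh_j^{a+1}\le C/j$. Therefore $h(e)=0$, which means that $K\subset\Hs$.

\medskip
\noindent\textbf{Step 3. The equation.} Replace $f$ by $\tau f$ with $\tau=\lambda^{k-l}$. This preserves \eqref{C}. By \eqref{limit}, $K$ satisfies (T), and hence (S2). By Theorem \ref{envelope}, $h$ is a viscosity supersolution of \eqref{Feq} on $U$. Since $F\ge F_j$, \eqref{approx} and the stability of subsolutions show that $h$ is also a viscosity subsolution on $U$. So $K$ is a weak solution. If $a\ge\frac12$, it is a solution by Theorem \ref{rank}.
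\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sub}}]
Dilation by $t$ multiplies $\tau$ by $t^{k-l+1-p}$. So for $p\ne k-l+1$ we can take $\tau=1$ in Proposition \ref{exist}. The condition $a\ge\frac12$ is the same as $p\ge1+\frac{k-l}2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Here $a\ge1$. Existence follows from Proposition \ref{exist}, after a dilation if $a>1$.

Let $K$ be any solution. By (T), convex tests at points other than $e$ satisfy $F(W[\varphi])\le Ch$. Proposition \ref{pos} with $\cO=\R^{n+1}_+$ gives $h>0$ on $\Sn\setminus\{e\}$. Thus $U=S^\circ$. By Proposition \ref{geom}, the origin is an interior point of $\Omega$, and the contact angle is $\theta$ at every regular point of $\partial\Omega$.

Uniqueness follows from the next comparison principle.

\begin{prop}\label{comp}
Let $a\ge1$. Let $K_1,K_2$ be solutions with data $\tau_1f$ and $\tau_2f$, where $\tau_2\le\tau_1$. If $\max_Sh_1/h_2=1$, then $K_1=K_2$ and $\tau_1=\tau_2$.
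\end{prop}

\begin{proof}
We may assume that $\tau_1=1$. Then $K_2$ also satisfies (T) with data $f$. Let $w=h_2-h_1\ge0$, and evaluate $F^{ij}$ at $W[h_2]$. By concavity and homogeneity,
\begin{equation}\label{lin}
F^{ij}W_{ij}[w]\le F(W[h_2])-F(W[h_1])\le Cw\quad\text{in }S^\circ .
\end{equation}
If $w$ vanishes somewhere in $S^\circ$, then $w\equiv0$ by the strong maximum principle. In that case $K_1=K_2$ by Proposition \ref{geom}(1), and so $\tau_1=\tau_2$.

Suppose instead that $w>0$ in $S^\circ$, so that $w(z_0)=0$ for some $z_0\in\partial S$. Let $\psi=z_{n+1}+c$. If $m(\psi-\delta)$ touches $w$ from below, then \eqref{lin} and \eqref{alg1} give $m(c-\delta)c_0\le Cw$ at the contact point. By Lemma \ref{hopf}, $w\ge2\eps\psi$ on $S$ for some $\eps>0$. Put
\[
\tilde h=h_1+2\eps\psi-\eps c\,\big(1-\langle z,z_0\rangle\big).
\]
The function $\tilde h-h_1$ is the support function of a ball of radius $\eps c$ contained in $\overline{B_{2\eps c}(2\eps E_{n+1})}$. Hence $\tilde h$ is the support function of a convex body in the \emph{open} half-space. On $S$ we have $\tilde h\le h_2$, with equality only at $z_0$. On $S^\circ$,
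\begin{equation}\label{strict}
F(W[\tilde h])\ge g^{-1-a}h_1^a+\eps c\,F(I).
\end{equation}

Let $R$ be a small rotation in the plane of $z_0$ and $E_{n+1}$ which moves $z_0$ towards $E_{n+1}$. It maps a fixed neighbourhood of $z_0$ in $S$ into $S^\circ$. Let the maximum $t_R$ of $(\tilde h\circ R)/h_2$ over $S$ be attained at $z_R$. As $R$ tends to the identity, $t_R\to1$ and $z_R\to z_0$. So $Rz_R\in S^\circ$.

The body with support function $t_R^{-1}\tilde h\circ R$ lies in the half-space. By Proposition \ref{geom}(1), it is contained in $K_2$. Therefore $t_R^{-1}\tilde h\circ R\le h_2$ on all of $\Sn$, and this function is a convex test for $h_2$ at $z_R$. Apply (T) and \eqref{strict}, and let $R$ tend to the identity. We obtain
\[
g^{-1-a}h_1^a+\eps c\,F(I)\le g^{-1-a}h_2^a\quad\text{at }z_0 .
\]
This contradicts $w(z_0)=0$.
\end{proof}

Let $K_1,K_2$ be two solutions, and put $t=\max_Sh_1/h_2$.

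If $p>k-l+1$, label them so that $t\ge1$. Then $tK_2$ is a solution with data $t^{k-l+1-p}f\le f$. Proposition \ref{comp} gives $t=1$ and $K_1=K_2$.

If $p=k-l+1$, label them so that $\tau_2\le\tau_1$. Proposition \ref{comp} gives $K_1=tK_2$ and $\tau_1=\tau_2$. This proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{corner}}
Consider the functions
\[
s_\pm=\pm\frac{z_1}{\sin\theta}+\frac{3z_{n+1}}{4c}+\frac14,\qquad s_0=z_{n+1}+\frac c2 .
\]
They are the support functions of three balls in the open half-space. Thus $g_0=\max\{0,s_+,s_-,s_0\}$ is the support function of an even convex body $G_0\subset\Hs$. On $\partial S$ we have
\begin{equation}\label{trace}
s_\pm(z(\omega))=\pm\omega_1-\tfrac12,\qquad s_0(z(\omega))=-\tfrac c2 .
\end{equation}
Let $Z=\{z\in\Sn:\ s_+,s_-,s_0<0\}$. This open set contains $e$, and it contains $z(\omega)$ whenever $|\omega_1|<\frac12$. By convexity, its closure is $\{g_0=0\}$.

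Choose smooth even functions $g_j\to g_0$, uniformly on $\Sn$, which are positive on $S$ and are support functions of bodies in $\Hs$. To obtain them, smooth $G_0$, translate it slightly upwards, and add a suitable small multiple of $1+z_{n+1}$ to the support function. We show that $f_j=g_j^{-(p+k-l-1)}$ has the required properties for all large $j$.

\medskip
\noindent\textbf{Proof of (1).} Let $K_j$ be the solution given by Theorem \ref{main}, dilated so that $\max_{\Sn} h_j=1$. Then
\[
F(W[h_j])=\lambda_jg_j^{-1-a}h_j^a\quad\text{in }S^\circ
\]
for some $\lambda_j>0$. Suppose that, along a subsequence, every point of $\partial\Omega_j$ is regular. By Proposition \ref{geom}(2),
\begin{equation}\label{convtrace}
h_j(z(\omega))=\sin\theta\,h_{\Omega_j}(\omega)\qquad\text{for all }\omega\in\mathbb S^{n-1}.
\end{equation}

The distribution $\Delta h_j+nh_j$ is a nonnegative measure on $\Sn$ with bounded mass. Hence
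\begin{equation}\label{int}
\lambda_j\int_Sg_j^{-1-a}h_j^a\le C .
\end{equation}
By \eqref{mass}, $\lambda_j\le C$. On the cap $\{z_{n+1}\ge-c/4\}$, the $g_j$ are uniformly positive and uniformly Lipschitz. So Corollary \ref{noncollapse} applies with $b=c/4$. Passing to a subsequence, we have $\lambda_j\to\lambda$ and $K_j\to K$, where $K$ has interior points.

Condition (T) passes to the limit at points where $g_0>0$. At such points, convex tests for $K$ satisfy
\begin{equation}\label{limT}
F(W[\varphi])\le\lambda g_0^{-1-a}h^a .
\end{equation}
There is a convex test in the upper hemisphere, so $\lambda>0$. Then \eqref{int} and Fatou's lemma give $h=0$ on $S\cap Z$.

By \eqref{convtrace}, $\omega\mapsto h(z(\omega))$ is a nonnegative support function on $\mathbb S^{n-1}$. It vanishes on $\{|\omega_1|<\frac12\}$, and this set positively spans $\R^n$. Hence $h=0$ on $\partial S$. Since $H$ is nonnegative and nondecreasing in the direction $E_{n+1}$, we also have $h=0$ outside $S$. So $h=0$ on $\overline Z=\{g_0=0\}$.

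It follows that $K\subset\overline\cO$, where $\cO$ is the interior of the cone generated by $G_0$. For this cone, the set $V$ in Proposition \ref{pos} is $\{g_0>0\}$. That proposition applies by \eqref{limT}, since $a\ge1$. Thus $h>0$ on $\{g_0>0\}$. By \eqref{trace} this set meets $\partial S$, where $h=0$. This contradiction shows that $\partial\Omega_j$ has a corner for all large $j$.

A strictly convex classical solution would give a solution with smooth contact line. By uniqueness, there is none.

\medskip
\noindent\textbf{Proof of (2).} Let $a>1$ and $k\ge2$. Suppose that admissible classical solutions $h_j$ with data $f_j$ exist along a subsequence. The function $\ell=1+cz_{n+1}$ satisfies \eqref{robin} and $W[\ell]=\sigma$. A $C^2$ function with zero conormal derivative has zero gradient and nonpositive Hessian at a maximum point, also when this point lies on $\partial S$. Applying this to $h_j/\ell$, and using $g_j\le C$, we get $h_j\le C_1\ell$.

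We next bound $h_j$ from below. Let $s=s_+-\frac18$. On $\partial S$,
\[
\cos\theta\,s-\sin\theta\,\nabla_\mu s=\frac3{4c}-\frac c8>0 .
\]
So $\nabla_\mu(h_j/s)>0$ on $\partial S\cap\{s>0\}$, and the minimum $m_j$ of $h_j/s$ over $S\cap\{s>0\}$ is attained in $S^\circ$. At that point $W[h_j]\ge\frac{m_j}8\sigma$, and $g_j\ge\frac1{16}$ for large $j$. Hence $m_j\le Cm_j^a$, so that $m_j\ge1/C$. In particular,
\begin{equation}\label{lower}
h_j(z(E_1))\ge1/C .
\end{equation}

We claim that $h_j\to0$ uniformly on $Y=\{z(\omega):\omega_1=\frac14\}\subset Z$. Choose a smooth function $\chi\ge0$ on $S$ with $\nabla_\mu\chi=0$ on $\partial S$, with $\chi=0$ on $Y$, and with $\chi\ge C_1$ outside a compact subset of $Z$. Suppose that $M_j=\max(h_j/\ell-\chi)\ge\delta>0$ for infinitely many $j$. The maximum is attained in $Z$. There we have $h_j\ge\delta\ell$ and $W[h_j]\le W[\ell(\chi+M_j)]\le C\sigma$. This contradicts the equation, because $g_j\to0$ on $Z$. The claim follows.

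Let $u_j(\omega)=h_j(z(\omega))$. By \eqref{robin},
\[
\Delta_{\mathbb S^{n-1}}u_j+(n-1)u_j=\sin^2\theta\,\big(\tr W[h_j]-W[h_j](\mu,\mu)\big).
\]
The right-hand side is positive, because $W[h_j]\in\Gamma_2$. The function $\omega_1$ is annihilated by $\Delta_{\mathbb S^{n-1}}+(n-1)$. So $u_j/\omega_1$ attains its maximum over $\{\omega_1\ge\frac14\}$ on $\{\omega_1=\frac14\}$. By the claim, $u_j(E_1)\to0$. This contradicts \eqref{lower}. \qed

\subsection{Proof of Corollary \ref{CM}}
The first two assertions follow from Theorem \ref{main} and Proposition \ref{geom}(3).

Let $f$ be rotationally symmetric, and absorb $\tau$ into $f$. By uniqueness, $K$ is a body of revolution. Parametrize the profile $(x,y)$ of $\Sigma$ by the polar angle $t\in[0,\theta)$ of the normal. Then
\[
x'=r\cos t,\qquad y'=-r\sin t,\qquad h=x\sin t+y\cos t .
\]
The principal radii are $r$ and $\varrho=x/\sin t$. With $\Theta=g^{-1-a}h^a$, the equation is
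\begin{equation}\label{ode}
\tbinom{n-1}{k-1}\varrho^{k-1}r=\Theta^k-\tbinom{n-1}k\varrho^k .
\end{equation}
As $t\uparrow\theta$, we have $y\to0$ by Proposition \ref{geom}(3), and $x\to x_0=h(\theta)/\sin\theta>0$. So \eqref{ode} gives a regular system of ordinary differential equations for $(x,y)$ near $t=\theta$, and $h$ is smooth up to $\partial S$. The condition $y(\theta)=0$ is \eqref{robin}.

It remains to show that $r(\theta)>0$. This is clear if $k=n$. For $k<n$, write
\[
\frac\varrho\Theta=x\,\Big(\frac g{\sin t}\Big)^{1+a}\Big(\frac h{\sin t}\Big)^{-a}.
\]
By \eqref{C}, $g/\sin t$ is nonincreasing in $t$. For $t<\theta$ close to $\theta$, we have $x>x_0$ and $y\le C(x-x_0)$, because $\cos\theta<0$. Since $(h/\sin t)'=-y/\sin^2t$, it follows that $h/\sin t=x_0+o(x-x_0)$. Hence $\varrho/\Theta$ is strictly larger at such $t$ than at $\theta$. As $r(t)>0$, equation \eqref{ode} gives $r(\theta)>0$. \qed

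\end{document}
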